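\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Groth}{\mathcal{G}}
\newcommand{\KP}{\mathcal{S}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Stembridge stability for Schubert and Grothendieck structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

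\begin{document}

\begin{abstract}
We prove an analogue of Stembridge's stability conjecture for Schubert structure constants, answering a question of Pak and Slonim. When three Lehmer codes move in a fixed direction, the structure constant either eventually vanishes or grows with a degree that is independent of the starting point. One bounded sequence which does not eventually vanish therefore forces all parallel sequences to stabilize. We show that the Grothendieck structure constants then stabilize as well and that, in contrast with Kronecker coefficients, the stretched coefficients in a stable direction can tend to any positive integer. The proofs combine a formula of Watanabe with invariant theory and with positivity theorems of Lenart and Brion.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schubert polynomials} and \emph{Grothendieck polynomials} of Lascoux and Sch\"utzenberger \cite{LS1,LS2} represent Schubert classes in the cohomology and K-theory of the flag variety. We index them by Lehmer codes. As $\alpha$ runs over $\N^n$, where $\N=\{0,1,\ldots\}$, each of the families $\Sch_\alpha$ and $\Groth_\alpha$ is a basis of $\Z[x_1,\ldots,x_n]$, so there are integers $c_{\alpha,\beta}^\gamma$ and $C_{\alpha,\beta}^\gamma$ with
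\begin{equation}\label{eq:constants}
\Sch_\alpha\Sch_\beta=\sum_\gamma c_{\alpha,\beta}^\gamma\Sch_\gamma,
\qquad\qquad
\Groth_\alpha\Groth_\beta=\sum_\gamma C_{\alpha,\beta}^\gamma\Groth_\gamma .
\end{equation}
We are interested in how these integers behave when $n$ is fixed and the codes become large.

The model for this question is the theory of Kronecker coefficients. Murnaghan observed that $g(\alpha,\beta,\gamma)$ stabilizes when the first rows of the three partitions are lengthened together. Stembridge \cite{Stembridge} called a triple $(\lambda,\mu,\nu)$ with $g(\lambda,\mu,\nu)>0$ \emph{stable} if every sequence $g(\alpha+N\lambda,\beta+N\mu,\gamma+N\nu)$ is eventually constant. He showed that a stable triple has $g(N\lambda,N\mu,N\nu)=1$ for all $N$, and conjectured the converse. Sam and Snowden \cite{SamSnowden} proved the conjecture, and Paradan \cite{Paradan} proved a version for branching multiplicities of reductive groups. This covers Littlewood--Richardson coefficients, which are the numbers $c_{\alpha,\beta}^\gamma$ with weakly increasing codes.

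Much less is known for general codes. Kirillov \cite{Kirillov} proposed studying the \emph{stretched} coefficients $c_{N\lambda,N\mu}^{N\nu}$. Pak and Robichaux \cite{PakRobichaux} showed that they do not have the saturation property. Pak and Slonim \cite{PakSlonim} proved that they are eventually quasi-polynomial in $N$, and Alexandersson \cite{Alexandersson} proved that they are eventually polynomial, allowing also codes which depend affinely on $N$. Pak and Slonim asked whether the stability theorem of Sam and Snowden has an analogue for Schubert structure constants \cite[Section~7]{PakSlonim}.

The argument for Kronecker coefficients does not apply as it stands. It rests on the fact that the stretched sequence is the Hilbert function of a domain, over which the shifted sequences come from finitely generated modules. In our setting the stretched sequence need not be the Hilbert function of a domain, even in large degrees (Proposition~\ref{prop:limit}). We replace it with a ring built from Demazure modules, for which the stretched sequence is one module among many. This gives (i) a stability theorem for Schubert structure constants, (ii) the same theorem in K-theory, and (iii) a polyhedral description of the directions to which these theorems apply.

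\subsection{Main Results}

Write $|\alpha|$ for the sum of the entries of $\alpha$.

\begin{definition}
A \emph{direction} is a triple $\bl=(\lambda,\mu,\nu)$ of elements of $\N^n$ with $|\lambda|+|\mu|=|\nu|$. A \emph{shift} is any triple $\bal=(\alpha,\beta,\gamma)$ of elements of $\N^n$. The associated \emph{Schubert} and \emph{Grothendieck sequences} are
\[
c_N(\bal,\bl)=c_{\alpha+N\lambda,\,\beta+N\mu}^{\gamma+N\nu},
\qquad\qquad
C_N(\bal,\bl)=C_{\alpha+N\lambda,\,\beta+N\mu}^{\gamma+N\nu}.
\]
We call $\bl$ \emph{stable} if $c_N(\bal,\bl)$ is eventually constant for every shift $\bal$.
\end{definition}

The entries of $\lambda,\mu,\nu$ may come in any order. The two sequences are equal when $|\alpha|+|\beta|=|\gamma|$, and otherwise the first is zero.

Let $G=GL_n(\C)$ and let $B$ be the subgroup of upper triangular matrices. For $\lambda\in\Z^n$, let $V_\lambda$ be the irreducible $G$-module whose highest weight is the decreasing rearrangement of $\lambda$. Choose a nonzero vector $v_\lambda\in V_\lambda$ of weight $\lambda$. The span $E_\lambda$ of $Bv_\lambda$ is a \emph{Demazure module}. Set
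\begin{equation}\label{eq:r}
r_N(\bl)=\dim\Hom_B(E_{N\lambda}\otimes E_{N\mu}\otimes E_{-N\nu},\,\C).
\end{equation}
We will see that $r_N(\bl)$ agrees with a polynomial for large $N$. Let $d(\bl)$ be the degree of that polynomial, with $d(\bl)=-1$ if it is zero.

\begin{theorem}\label{thm:main}
Let $\bl$ be a direction and $\bal$ a shift.
\begin{enumerate}
\item[\textup{(a)}] Either $c_N(\bal,\bl)$ is eventually zero, or it is eventually a polynomial in $N$ of degree exactly $d(\bl)$.
\item[\textup{(b)}] $C_N(\bal,\bl)$ is eventually a polynomial in $N$ of degree at most $d(\bl)$.
\item[\textup{(c)}] If $d(\bl)=0$, then $r_N(\bl)=1$ for all $N\ge0$, and $c_N(\bal,\bl)$ is weakly increasing for $N\ge 2n+m$, where $m$ is the largest entry of $\bal$.
\end{enumerate}
\end{theorem}

Eventual polynomiality in (a) is due to Alexandersson \cite[Theorem~7.2]{Alexandersson}, although we include a proof. The new assertion in (a) is that the degree does not depend on the shift. We prove (a) and (c) together, and then deduce (b) from (a). The answer to the question of Pak and Slonim follows at once.

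\begin{corollary}\label{cor:stembridge}
Let $\bl$ be a direction, and let $\bal_0$ be a shift such that $c_N(\bal_0,\bl)$ is not eventually zero. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $c_N(\bal_0,\bl)$ is bounded;
\item[\textup{(ii)}] $r_N(\bl)=1$ for all $N\ge0$;
\item[\textup{(iii)}] $\bl$ is stable;
\item[\textup{(iv)}] $C_N(\bal,\bl)$ is eventually constant for every shift $\bal$.
\end{enumerate}
In particular, if $c_{N\lambda,N\mu}^{N\nu}=1$ for all large $N$, then every Schubert sequence and every Grothendieck sequence in the direction $(\lambda,\mu,\nu)$ is eventually constant.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(a), (i) gives $d(\bl)=0$, and so (ii) holds by part (c). If (ii) holds, then $d(\bl)=0$, and part (b) gives (iv). Each Schubert sequence is zero or is a Grothendieck sequence, so (iv) implies (iii). Finally, (iii) implies (i).
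\end{proof}

This is the analogue of the implication that Stembridge conjectured. The implication that he proved turns out to be false for Schubert structure constants, which is why (i) asks only for boundedness.

\begin{proposition}\label{prop:limit}
Let $k\ge1$, $\lambda=\mu=(2,0^k,3)$ and $\nu=(6,0^k,4)$. Then $c_{N\lambda,N\mu}^{N\nu}=k$ for all $N\ge k$. In particular, the direction $(\lambda,\mu,\nu)$ is stable.
\end{proposition}

\begin{remark}
Theorem~\ref{thm:main}(c) gives an explicit point after which a sequence in a direction with $d(\bl)=0$ cannot decrease. Our proof does not give an explicit point at which it reaches its limit.
\end{remark}

In Section~\ref{sec:cone} we show that, once the relative orders of the entries are fixed, $d(\bl)$ is constant on the open faces of a polyhedral cone (Corollary~\ref{cor:cone}). We also give families of stable directions. For instance, $(\lambda,\mu,\lambda+\mu)$ is stable for all $\lambda$ and $\mu$.

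\section{Lehmer codes}\label{sec:codes}

For $\alpha\in\N^n$, let $w_\alpha$ be the permutation of $\{1,2,\ldots\}$ with Lehmer code $(\alpha_1,\ldots,\alpha_n,0,0,\ldots)$. It has length $|\alpha|$, is increasing after position $n$, and satisfies
\begin{equation}\label{eq:values}
w_\alpha(i)=\alpha_i+1+|\{j<i\mid w_\alpha(j)<w_\alpha(i)\}|\qquad(1\le i\le n).
\end{equation}
Hence $\alpha_i+1\le w_\alpha(i)\le\alpha_i+n$.

For $1\le i<n$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\partial_i=(1-s_i)/(x_i-x_{i+1})$. If $\alpha$ is weakly decreasing, then $\Sch_\alpha=\Groth_\alpha=x^\alpha$. If $\alpha_i>\alpha_{i+1}$, then $w_\alpha s_i$ has code $\alpha'=(\ldots,\alpha_{i+1},\alpha_i-1,\ldots)$, and
\begin{equation}\label{eq:recursion}
\Sch_{\alpha'}=\partial_i\Sch_\alpha,\qquad\qquad \Groth_{\alpha'}=\partial_i\big((1-x_{i+1})\Groth_\alpha\big).
\end{equation}
If $\alpha_i\le\alpha_{i+1}$, then $\partial_i\Sch_\alpha=0$.

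These rules show that adding $\one=(1,\ldots,1)$ to $\alpha$ multiplies $\Sch_\alpha$ and $\Groth_\alpha$ by $x_1\cdots x_n$. We use this to define both for all $\alpha\in\Z^n$. The result is two bases of the Laurent polynomial ring, and \eqref{eq:constants} and \eqref{eq:recursion} remain valid. From now on, shifts and directions may have negative entries.

\begin{definition}
Let $\alpha,\lambda\in\Z^n$. We say that $\alpha$ is \emph{$\lambda$-separated} if $\alpha_i\ge\alpha_j+n$ whenever $\lambda_i>\lambda_j$.
\end{definition}

If $\alpha$ is $\lambda$-separated, so is $\alpha+\lambda$. For arbitrary $\alpha$, the code $\alpha+N\lambda$ is $\lambda$-separated once $N\ge n+\max\alpha-\min\alpha$. When $\alpha\in\N^n$ is $\lambda$-separated, \eqref{eq:values} gives
\begin{equation}\label{eq:order}
\lambda_i>\lambda_j\implies w_\alpha(i)>w_\alpha(j).
\end{equation}

Let $[n]=\{1,\ldots,n\}$. Column $j$ of the Rothe diagram of $w=w_\alpha$ is the set
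\[
D_j(w)=\{i\in[n]\mid w(i)>j\text{ and }j\notin\{w(1),\ldots,w(i)\}\}.
\]
Let $D(\alpha)$ be the multiset of nonempty columns.

\begin{lemma}\label{lem:columns}
Let $\alpha,\lambda\in\N^n$, with $\alpha$ $\lambda$-separated. Then $D(\alpha+\lambda)$ is obtained from $D(\alpha)$ by adjoining the sets $I_k=\{i\mid\lambda_i\ge k\}$ for $1\le k\le\max\lambda$.
\end{lemma}

\begin{proof}
The vector $\lambda$ is the sum of the indicator vectors of the $I_k$, and adding any of these preserves $\lambda$-separation. So it is enough to add the indicator vector of one set $I=I_k$.

Let $w=w_\alpha$, and let $m$ be the largest value of $w$ on $[n]\setminus I$, or $m=0$ if $I=[n]$. By \eqref{eq:order}, $w(i)>m$ for $i\in I$. Let $w'$ agree with $w$ on $[n]\setminus I$, agree with $w+1$ on $I$, and be increasing after position $n$. The first $n$ values of $w$ and $w'$ are in the same relative order. By \eqref{eq:values}, the code of $w'$ is therefore $\alpha$ plus the indicator vector of $I$.

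For $j\le m$ we have $D_j(w')=D_j(w)$, and for $j\ge m+2$ we have $D_j(w')=D_{j-1}(w)$. The value $m+1$ is not among $w'(1),\ldots,w'(n)$, so $D_{m+1}(w')=I$.
\end{proof}

\begin{lemma}\label{lem:factor}
Suppose that $\lambda$ is weakly decreasing and $\alpha$ is $\lambda$-separated. Then
\[
\Sch_\alpha=\prod_J\Sch_{\alpha|_J}(x_J)
\qquad\text{and}\qquad
\Groth_\alpha=\prod_J\Groth_{\alpha|_J}(x_J),
\]
where $J$ runs over the maximal intervals of $[n]$ on which $\lambda$ is constant, and $x_J=(x_j)_{j\in J}$.
\end{lemma}

\begin{proof}
We may assume $\alpha\in\N^n$. Sort the values of $w_\alpha$ into decreasing order within each $J$, using adjacent transpositions. By \eqref{eq:order}, the first $n$ values of the resulting permutation decrease. Its code $\tilde\alpha$ is then decreasing, so both formulas hold for $\tilde\alpha$. Now undo the transpositions using \eqref{eq:recursion}. Each step changes the code inside a single $J$ and acts only on the corresponding factor.
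\end{proof}

\begin{example}
Let $\lambda=(1,0,1)$. The code $\alpha=(3,0,3)$ is $\lambda$-separated, $w_\alpha=416235$, and the columns are $\{1\},\{1,3\},\{1,3\},\{3\}$. Passing to $w_{\alpha+\lambda}=5172346$ adds one more column $\{1,3\}$. Some separation is necessary: $D(0,0,0)$ is empty, while $D(1,0,1)$ consists of $\{1\}$ and $\{3\}$.
\end{example}

\section{Proof of the main theorem}

\subsection{Schubert stability}

Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, and let $e_I=\bigwedge_{i\in I}e_i$. For $\alpha\in\N^n$, put
\[
u_\alpha=\bigotimes_{I\in D(\alpha)}e_I\;\in\;\bigotimes_{I\in D(\alpha)}\textstyle\bigwedge^{|I|}\C^n .
\]
The span $\KP_\alpha$ of $Bu_\alpha$ is the \emph{Kra\'skiewicz--Pragacz module}, and its character is $\Sch_\alpha$ \cite{KP}. By Lemma~\ref{lem:columns}, adding $\one$ to $\alpha$ tensors $\KP_\alpha$ with the determinant. This defines $\KP_\alpha$ and $u_\alpha$ for all $\alpha\in\Z^n$.

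Let $\rho=(n-1,\ldots,1,0)$, and let $\C_\rho$ be the one-dimensional $B$-module of weight $\rho$. Watanabe proved that $\KP_\alpha\otimes\KP_\beta$ is filtered by Kra\'skiewicz--Pragacz modules \cite{Watanabe-tensor}, and that the multiplicity of $\KP_\gamma$ in a module $W$ with such a filtration is $\dim\Hom_B(W,\KP_{\rho-\gamma}^*\otimes\C_\rho)$ \cite{Watanabe-approach}. We use his results in the following form.

\begin{theorem}[\cite{Watanabe-approach,Watanabe-tensor}]\label{thm:watanabe}
For all $\alpha,\beta,\gamma\in\Z^n$,
\[
c_{\alpha,\beta}^\gamma=\dim\Hom_B(\KP_\alpha\otimes\KP_\beta\otimes\KP_{\rho-\gamma},\,\C_\rho).
\]
\end{theorem}

We place all of these spaces inside a single domain, the coordinate ring $\C[B^3]$. The group $B$ acts on this ring by diagonal left translation. If $u$ is a vector in a finite-dimensional $B^3$-module $W$, let
\[
F(u)=\{\,b\mapsto\varphi(bu)\mid\varphi\in W^*\}\subseteq\C[B^3].
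\]
This space is isomorphic to the dual of the submodule generated by $u$. Moreover,
\begin{equation}\label{eq:product}
F(u\otimes u')=F(u)F(u'),
\end{equation}
where the right side is the span of all products.

Fix a direction $\bl$, and let $v=v_\lambda\boxtimes v_\mu\boxtimes v_{-\nu}$ in the $G^3$-module $V=V_\lambda\boxtimes V_\mu\boxtimes V_{-\nu}$. With $z$ a nonzero vector of $\C_{-\rho}$, define
\[
F_{\bal}=F\big(u_\alpha\boxtimes u_\beta\boxtimes(u_{\rho-\gamma}\otimes z)\big),
\qquad\qquad K_N=F(v^{\otimes N}).
\]
The vector $v_\lambda^{\otimes N}$ generates a copy of $E_{N\lambda}$, and similarly for $\mu$ and $-\nu$. So by Theorem~\ref{thm:watanabe} and \eqref{eq:r},
\begin{equation}\label{eq:dims}
c_{\alpha,\beta}^\gamma=\dim F_{\bal}^B,\qquad\qquad r_N(\bl)=\dim K_N^B .
\end{equation}

Call a shift $\bal$ \emph{separated} if $\alpha$ is $\lambda$-separated, $\beta$ is $\mu$-separated, and $\rho-\gamma$ is $(-\nu)$-separated. For any shift, $\bal+N\bl$ is separated when $N$ is large. If the entries of $\bal$ lie between $0$ and $m$, then $N\ge2n+m$ is enough.

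The sets $I_k$ of Lemma~\ref{lem:columns} are nested, so $\bigotimes_ke_{I_k}$ is obtained from a highest weight vector by a permutation matrix, up to sign. We may take it to be $v_\lambda$. The lemma then identifies $u_{\alpha+\lambda}$ with $u_\alpha\otimes v_\lambda$ when $\alpha$ is $\lambda$-separated. Twisting by the determinant extends this to negative entries. By \eqref{eq:product},
\begin{equation}\label{eq:module}
F_{\bal+N\bl}=F_{\bal}K_N\qquad\text{for all separated $\bal$ and all $N\ge0$.}
\end{equation}

The orbit $G^3[v]\subseteq\PP(V)$ is a product of three partial flag varieties. Let $Y\subseteq V$ be the affine cone over it, and let $A=\C[Y]$, with the diagonal action of $G$. The graded domain
\[
K=\bigoplus_{N\ge0}K_Nt^N\subseteq\C[B^3][t]
\]
is the homogeneous coordinate ring of the Schubert variety $\overline{B^3[v]}$. Restriction is a $B$-equivariant surjection $\pi:A\to K$.

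Following Sam and Snowden \cite{SamSnowden}, we will compare Hilbert functions of modules with that of a ring. Since $B$ is not reductive, we need the first of the next two lemmas.

\begin{lemma}\label{lem:finite}
Let $A'$ be a finitely generated commutative $\C$-algebra with a rational action of $G$. Let $M$ be a finitely generated $A'$-module with a compatible rational action of $B$. Then $M^B$ is a finitely generated $(A')^G$-module.
\end{lemma}

\begin{lemma}\label{lem:polynomial}
The Hilbert function of any finitely generated graded $A^G$-module is eventually polynomial.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and \textup{(c)}]
Let $R=K^B$. By Lemma~\ref{lem:finite}, $R$ is a finite module over its subring $\pi(A^G)$. Its Hilbert function is $r_N=r_N(\bl)$, which is eventually polynomial by Lemma~\ref{lem:polynomial}. Thus $d(\bl)$ is defined, and in terms of Krull dimension,
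\begin{equation}\label{eq:krull}
d(\bl)+1=\dim R=\dim\pi(A^G).
\end{equation}

After replacing $\bal$ by $\bal+N_0\bl$ for a suitable $N_0$, we may assume that $\bal$ is separated. By \eqref{eq:module},
\[
M=\bigoplus_{N\ge0}F_{\bal+N\bl}\,t^N
\]
is the $K$-submodule of $\C[B^3][t]$ generated by the finite-dimensional space $F_{\bal}$. By Lemma~\ref{lem:finite}, $H=M^B$ is finitely generated over $A^G$, and hence over $R$. By \eqref{eq:dims}, $\dim H_N=c_N(\bal,\bl)$. This is eventually polynomial by Lemma~\ref{lem:polynomial}.

If $H=0$, there is nothing more to prove for (a). Otherwise, choose homogeneous generators of $H$, of degrees $m_1,\ldots,m_\ell$. Multiplication by the first generator is injective on $R$, because $\C[B^3][t]$ is a domain. For large $N$ we obtain
\[
r_{N-m_1}\le\dim H_N\le r_{N-m_1}+\cdots+r_{N-m_\ell}.
\]
The two Hilbert polynomials therefore have the same degree, which proves (a).

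Now suppose that $d(\bl)=0$. If $g,h\in R_N$ were linearly independent, then so would be $g^k,g^{k-1}h,\ldots,h^k$, since every binary form over $\C$ is a product of linear forms. This would make $r_{kN}$ unbounded. So $r_N\le1$ for all $N$, with equality for large $N$.

Choose nonzero $g\in R_j$ and $h\in R_{j+1}$ with $j\ge1$. Then $h^j$ is a scalar multiple of $g^{j+1}$, so $f=h/g$ satisfies $f^j\in K$. Schubert varieties are projectively normal \cite{RR}, so $K$ is integrally closed and $f\in K$. Hence $f$ is a nonzero element of $R_1$, and $r_N=1$ for all $N$. Multiplication by $f$ embeds $H_N$ in $H_{N+1}$. Since we can take $N_0=2n+m$, this proves (c).
\end{proof}

The proofs of the two lemmas use standard arguments from invariant theory. For the transfer from $B$ to $G$, see \cite{Grosshans}.

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $Z=\Spec A'$. The module $M$ is a $B$-equivariant coherent sheaf on $Z$, so it induces a $G$-equivariant coherent sheaf on $G\times_BZ\cong G/B\times Z$. The projection to $Z$ is proper. The space of global sections
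\[
\Gamma=(\C[G]\otimes M)^B
\]
is therefore a finitely generated $A'$-module with a compatible action of $G$. As $G$ is reductive, $\Gamma^G$ is finitely generated over $(A')^G$.

View elements of $\Gamma$ as functions $\psi:G\to M$ with $\psi(gb)=b^{-1}\psi(g)$. An element $a\in A'$ acts by $(a\psi)(g)=(g^{-1}a)\psi(g)$. The $G$-invariant functions are the constants with values in $M^B$. Thus $\Gamma^G\cong M^B$ as $(A')^G$-modules.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polynomial}]
The Hilbert series is a rational function whose nonzero poles are roots of unity. We must show that a root of unity $\zeta$ of order $m\ge2$ is not a pole. Let $I\subseteq A^G$ be the ideal generated by the homogeneous elements whose degrees are not divisible by $m$. We claim that $I$ vanishes only at the vertex of $\Spec A^G$.

If not, then $I$ vanishes at a point $y\in Y$ whose $G$-orbit is closed, and at which some homogeneous invariant of positive degree is nonzero. Every invariant takes the same value at $y$ and $\zeta y$. Invariants separate closed orbits, so $\zeta y=gy$ for some $g\in G$.

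Let $L\subseteq G$ be the stabilizer of $[y]$. The point $[y]$ is a triple of partial flags, so $L$ is the unit group of the algebra of matrices preserving these flags. In particular, $L$ is connected. It acts on the line $\C y$ by a character. This character has finite image, since a homogeneous invariant of positive degree is nonzero at $y$, and so it is trivial. But $g\in L$ acts by $\zeta\ne1$, a contradiction.

Now choose homogeneous generators $f_1,\ldots,f_k$ of $I$ whose degrees are not divisible by $m$. By the claim, $A^G$ is finite over $\C[f_1,\ldots,f_k]$. The Hilbert series is then a Laurent polynomial divided by $\prod_i(1-t^{\deg f_i})$, which does not vanish at $\zeta$.
\end{proof}

\subsection{Grothendieck stability}

Write $\Groth_\delta=\sum_\gamma a_\delta^\gamma\,\Sch_\gamma$. The lowest-degree part of $\Groth_\delta$ is $\Sch_\delta$, so $a_\delta^\delta=1$, and all other terms have $|\gamma|>|\delta|$. We need three known facts:
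\begin{itemize}
\item $(-1)^{|\gamma|-|\delta|}a_\delta^\gamma\ge0$ (Lenart \cite[Theorem~5.3]{Lenart});
\item if $\delta,\gamma\in\N^n$ and $a_\delta^\gamma\ne0$, then $w_\delta\le w_\gamma$ in Bruhat order \cite[Proposition~5.8]{Lenart};
\item $(-1)^{|\gamma|-|\alpha|-|\beta|}C_{\alpha,\beta}^\gamma\ge0$ (Brion \cite{Brion}).
\end{itemize}
Hardt and Wallach \cite{HardtWallach} combined the two sign rules to bound the support of a Grothendieck product in terms of Schubert products. We use their cancellation-free identity to bound the size of the coefficients.

Let $X_\lambda$ be the Schubert variety $\overline{B[v_\lambda]}\subseteq\PP(V_\lambda)$. For a rearrangement $\lambda'$ of $\lambda$, write $\lambda'\preceq\lambda$ if $X_{\lambda'}\subseteq X_\lambda$. Replacing $\lambda$ and $\mu$ by $\lambda'\preceq\lambda$ and $\mu'\preceq\mu$ leaves $A$ unchanged and replaces $K$ by a quotient. By \eqref{eq:krull},
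\begin{equation}\label{eq:monotone}
d(\lambda',\mu',\nu)\le d(\lambda,\mu,\nu).
\end{equation}

Part (b) will follow from two lemmas about the numbers $a_\delta^\gamma$.

\begin{lemma}\label{lem:ray}
Let $\alpha,\lambda\in\Z^n$, and let $f\in\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]$. There are finitely many $m_j\in\Z$, $\alpha^{(j)}\in\Z^n$ and $\lambda^{(j)}\preceq\lambda$, independent of $N$, such that for all large $N$,
\[
f\,\Groth_{\alpha+N\lambda}=\sum_jm_j\,\Sch_{\alpha^{(j)}+N\lambda^{(j)}} .
\]
\end{lemma}

\begin{lemma}\label{lem:close}
If $a_\delta^\gamma\ne0$ and $|\gamma|-|\delta|\le e$, then there is a rearrangement $\gamma'$ of $\gamma$ with $|\delta_i-\gamma_i'|\le e+n^2$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
We use induction on $e=|\gamma|-|\alpha|-|\beta|$, treating all directions at once. The sequence is zero if $e<0$, so let $e\ge0$. Write $\alpha_N=\alpha+N\lambda$, and define $\beta_N$ and $\gamma_N$ similarly. Computing the coefficient of $\Sch_{\gamma_N}$ in $\Groth_{\alpha_N}\Groth_{\beta_N}$ in two ways gives
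\begin{equation}\label{eq:twoways}
\sum_\delta C_{\alpha_N,\beta_N}^\delta\,a_\delta^{\gamma_N}
=\sum_{\alpha',\beta'}a_{\alpha_N}^{\alpha'}\,a_{\beta_N}^{\beta'}\,c_{\alpha',\beta'}^{\gamma_N}.
\end{equation}

Call this number $P(N)$. By Lemma~\ref{lem:ray} with $f=1$, for large $N$ the right side is a fixed linear combination of Schubert sequences in directions $(\lambda',\mu',\nu)$ with $\lambda'\preceq\lambda$ and $\mu'\preceq\mu$. By part (a) and \eqref{eq:monotone}, $P(N)$ is eventually a polynomial of degree at most $d(\bl)$.

On the left side, the term with $\delta=\gamma_N$ is $C_N(\bal,\bl)$. By the theorems of Lenart and Brion, every nonzero term has sign $(-1)^e$. Therefore
\begin{equation}\label{eq:bound}
|C_N(\bal,\bl)|\le|P(N)|.
\end{equation}

It remains to show that $C_N(\bal,\bl)$ is eventually polynomial. Every other nonzero term on the left of \eqref{eq:twoways} has $|\gamma_N|-e\le|\delta|<|\gamma_N|$. By Lemma~\ref{lem:close}, $\delta=\delta_0+N\nu'$, where $\nu'$ is a rearrangement of $\nu$, $|\delta_0|<|\gamma|$, and $(\delta_0,\nu')$ lies in a finite set independent of $N$. For large $N$, different pairs give different $\delta$.

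Fix such a pair. By Lemma~\ref{lem:ray}, $a_{\delta_0+N\nu'}^{\gamma_N}$ is eventually constant. The other factor $C_{\alpha_N,\beta_N}^{\delta_0+N\nu'}$ is a Grothendieck sequence in the direction $(\lambda,\mu,\nu')$ with a smaller value of $e$, so it is eventually polynomial by induction. Subtracting these terms from $P(N)$ shows that $C_N(\bal,\bl)$ is eventually polynomial, and \eqref{eq:bound} bounds its degree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ray}]
We use induction on the number of pairs $i<j$ with $\lambda_i<\lambda_j$, for all $\alpha$ and $f$ at once.

Suppose first that $\lambda$ is weakly decreasing. By Lemma~\ref{lem:factor}, for large $N$ we have $f\,\Groth_{\alpha+N\lambda}=x^{N\lambda}g$, where $g=f\prod_J\Groth_{\alpha|_J}(x_J)$ does not depend on $N$. The products $\prod_J\Sch_{\beta|_J}(x_J)$, for $\beta\in\Z^n$, form a basis of the Laurent polynomial ring. Expand $g$ in this basis. By Lemma~\ref{lem:factor} again,
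\[
x^{N\lambda}\prod_J\Sch_{\beta|_J}(x_J)=\Sch_{\beta+N\lambda}
\]
for large $N$, which settles this case.

Otherwise, choose $i$ with $\lambda_i<\lambda_{i+1}$, and let $\tilde\alpha=(\ldots,\alpha_{i+1}+1,\alpha_i,\ldots)$. For large $N$, \eqref{eq:recursion} gives $\Groth_{\alpha+N\lambda}=\partial_ig_N$, where $g_N=(1-x_{i+1})\Groth_{\tilde\alpha+Ns_i\lambda}$. By the Leibniz rule,
\[
f\,\Groth_{\alpha+N\lambda}=\partial_i\big((s_if)\,g_N\big)+(\partial_if)\,g_N .
\]
By induction, $(s_if)g_N$ and $(\partial_if)g_N$ are fixed combinations of terms $\Sch_{\beta+N\lambda'}$ with $\lambda'\preceq s_i\lambda$. For large $N$, $\partial_i\Sch_{\beta+N\lambda'}$ is either always zero or always $\Sch_{\beta'+Ns_i\lambda'}$, with $\beta'=(\ldots,\beta_{i+1},\beta_i-1,\ldots)$.

Finally, since $\lambda_i<\lambda_{i+1}$, the variety $X_\lambda$ is stable under the minimal parabolic subgroup generated by $B$ and $s_i$. Hence $\lambda'\preceq s_i\lambda\preceq\lambda$, and also $s_i\lambda'\preceq\lambda$.
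\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Adding a multiple of $\one$ to both codes, we may assume that $\delta,\gamma\in\N^n$. Let $p_1<\cdots<p_n$ and $q_1<\cdots<q_n$ be the first $n$ values of $w_\delta$ and $w_\gamma$, in increasing order. Since $w_\delta\le w_\gamma$, we have $p_k\le q_k$ for all $k$. Summing \eqref{eq:values} over $i$ gives
\[
\sum_k(q_k-p_k)\le|\gamma|-|\delta|+\binom n2 ,
\]
so $0\le q_k-p_k\le e+\binom n2$ for each $k$. Match the position of $p_k$ in $w_\delta$ with the position of $q_k$ in $w_\gamma$. By \eqref{eq:values}, the corresponding entries of $\delta$ and $\gamma$ differ by at most $e+\binom n2+n-1\le e+n^2$.
\end{proof}

\section{The cone of directions}\label{sec:cone}

By Theorem~\ref{thm:main}, every direction with $d(\bl)\le0$ is stable. All Schubert sequences in any other stable direction are eventually zero. In this section we describe how $d(\bl)$ varies with $\bl$.

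For $\sigma\in S_n^3$, the \emph{chamber} of $\sigma$ is the set of triples $(\lambda,\mu,\nu)\in(\Z^n)^3$ such that $(\lambda,\mu,-\nu)$ is obtained by applying $\sigma$ to a triple of weakly decreasing vectors. Let $\lambda^+$ denote the decreasing rearrangement of $\lambda$.

\begin{corollary}\label{cor:cone}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For each chamber there is a rational polyhedral cone $\Delta$ such that a direction $\bl$ in the chamber has $d(\bl)\ge0$ if and only if $\bl\in\Delta$. The function $d$ is constant on the relative interior of each face of $\Delta$, and does not increase on passing to a smaller face. In particular, the directions in the chamber with $d(\bl)=0$ are the lattice points of a union of faces of $\Delta$.
\item[\textup{(b)}] If the Littlewood--Richardson coefficient of $s_{\nu^+}$ in $s_{\lambda^+}s_{\mu^+}$ is at most $1$, then $d(\bl)\le0$. Hence all Schubert and Grothendieck sequences in the direction $\bl$ are eventually constant.
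\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $K(\bl)$ be the space $K_1$ attached to $\bl$, for any triple $\bl$ in the chamber. Let $U\subseteq B$ be the unipotent radical, and let $A'=\C[G/U]^{\otimes3}$. This algebra is finitely generated, and is graded by triples of dominant weights. Restricting functions to $B^3\sigma$ gives a $B$-equivariant surjection from $A'$ onto the multigraded domain $\bigoplus_{\bl}K(\bl)t^{\bl}$. By Lemma~\ref{lem:finite}, the $B$-invariants of this domain form a finitely generated algebra.

The set of $\bl$ with $K(\bl)^B\ne0$ is therefore a finitely generated monoid. Let $\Delta$ be the cone it spans. A direction lies in $\Delta$ exactly when $r_N(\bl)\ne0$ for some $N\ge1$, that is, when $d(\bl)\ge0$.

Suppose that $\bl$ lies in the relative interior of a face, and that $\bl'$ lies in the same face. Then $k\bl-\bl'\in\Delta$ for some $k\ge1$. For large $N$, the space $K(N(k\bl-\bl'))^B$ is nonzero, and multiplication by one of its nonzero elements embeds $K(N\bl')^B$ in $K(Nk\bl)^B$. Thus $r_N(\bl')\le r_{kN}(\bl)$, and $d(\bl')\le d(\bl)$. The remaining claims follow.

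(b) The degree $N$ part of $A$ is the dual of $V_{N\lambda}\otimes V_{N\mu}\otimes V_{-N\nu}$. So the dimension of $A_N^G$ is the coefficient of $s_{N\nu^+}$ in $s_{N\lambda^+}s_{N\mu^+}$. This is zero for all $N\ge1$ if it is zero for $N=1$ \cite{KT}, and it equals $1$ for all $N\ge1$ if it equals $1$ for $N=1$ \cite{KTW}. In both cases $\dim A^G\le1$, and \eqref{eq:krull} gives $d(\bl)\le0$.
\end{proof}

\subsection{Examples}

\subsubsection{Pieri directions}

Suppose that $\mu$ has only one nonzero entry, or that all of its entries are $0$ or $1$. By the Pieri rules, Corollary~\ref{cor:cone}(b) applies for every $\lambda$ and $\nu$. For example, fix positions $i,j,k$. If we add $N$ to $\alpha_i$ and to $\beta_j$, and add $2N$ to $\gamma_k$, then $c_{\alpha,\beta}^\gamma$ and $C_{\alpha,\beta}^\gamma$ are eventually constant. This is an analogue of Murnaghan's theorem.

\subsubsection{Sums of codes}

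In the lexicographic order with $x_n>\cdots>x_1$, the leading term of $\Sch_\alpha$ is $x^\alpha$. It follows that $c_{N\lambda,N\mu}^{N(\lambda+\mu)}=1$ for all $N$. By Corollary~\ref{cor:stembridge}, the direction $(\lambda,\mu,\lambda+\mu)$ is stable, in both cohomology and K-theory, for all $\lambda$ and $\mu$.

These directions are not all covered by Corollary~\ref{cor:cone}(b). For instance,
\[
\big((0,1,2),(2,0,1),(2,1,3)\big)
\]
is stable. Its increasing rearrangement $\big((0,1,2),(0,1,2),(1,2,3)\big)$ has stretched coefficients $N+1$. By Theorem~\ref{thm:main}(a), each Schubert sequence in the second direction is eventually zero or grows linearly.

\subsubsection{Stable directions with large stretched coefficients}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Here $n=k+2$. Let $y=(x_2,\ldots,x_n)$. We first show that, for $c\ge b\ge0$ and $a\ge b+k$,
\begin{equation}\label{eq:tworow}
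\Sch_{(a,0^{k-1},b,c)}=\sum_{p=a}^{\max(a,\,c+k)}x_1^p\,s_{(a+c-p,\,b)}(y).
\end{equation}
The code $(a,c+k,b+k-1,0^{k-1})$ is either weakly decreasing, or is obtained from a weakly decreasing code by one step of \eqref{eq:recursion} with $i=1$. Its Schubert polynomial is therefore
\[
\sum_{p=a}^{\max(a,\,c+k)}x_1^p\,x_2^{a+c+k-p}\,x_3^{b+k-1}.
\]
Apply $\partial_3,\ldots,\partial_{k+1}$ and then $\partial_2,\ldots,\partial_{k+1}$, in this order. By \eqref{eq:recursion}, this changes the code to $(a,0^{k-1},b,c)$. For $q\ge b$, it also sends $x_2^{q+k}x_3^{b+k-1}$ to $\Sch_{(0^{k-1},b,q)}(y)=s_{(q,b)}(y)$. This proves \eqref{eq:tworow}.

Let $N\ge k$. Then
\[
\Sch_{N\lambda}=\sum_{p=2N}^{3N+k}x_1^p\,h_{5N-p}(y).
\]
By the Pieri rule, $\Sch_{N\lambda}^2$ is a combination of terms $x_1^ps_{(q,b)}(y)$ with $p\ge4N$ and $b\le3N$, so that $p\ge b+k$. For each fixed $b$, \eqref{eq:tworow} is a unitriangular change of basis between such terms and the Schubert polynomials $\Sch_{(a,0^{k-1},b,c)}$ with $a\ge4N$. Thus only the terms with $b=0$ affect the coefficient of $\Sch_{N\nu}$. Their sum is $\sum_pm(p)\,x_1^ph_{10N-p}(y)$, where $m(p)$ counts ordered pairs of integers in $[2N,3N+k]$ with sum $p$.

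Let $\epsilon(a)$ be the coefficient of $\Sch_{(a,0^k,10N-a)}$ in $\Sch_{N\lambda}^2$. By \eqref{eq:tworow}, this polynomial contributes to the exponents $p$ with $a\le p\le\max(a,10N+k-a)$. Comparing coefficients at $p=4N+k$ and at $p=6N$, we find
\[
m(4N+k)=\sum_{a\le4N+k}\epsilon(a),
\qquad\qquad
m(6N)=\epsilon(6N)+\sum_{a\le4N+k}\epsilon(a).
\]
Since $m(4N+k)=k+1$ and $m(6N)=2k+1$, we conclude that $c_{N\lambda,N\mu}^{N\nu}=\epsilon(6N)=k$. Stability follows from Corollary~\ref{cor:stembridge}.
\end{proof}

\end{document}
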